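\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\renewcommand\S{\mathbb S}
\newcommand\A{\mathbb A}
\newcommand\C{\mathcal C}
\newcommand\adhit{\triangleright}
\newcommand\inv{^{-1}}
\newcommand\Irr{\operatorname{Irr}}

\begin{document}
\title[Negative Frobenius-Schur indicators]{Negative Frobenius-Schur indicators for subgroups of symmetric groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 16T05, 20C15}
\keywords{Fusion category, Frobenius-Schur indicator, alternating group}
\begin{abstract}
We give a short proof of Schauenburg's results on Frobenius-Schur indicators in the fusion categories attached to certain subgroups $H$ of a symmetric or alternating group. The main case is that of a copy $H$ of $\S_{n-2}$ inside $\A_n$. One computation settles it for ambient groups of all degrees, without normal forms for double cosets and without induction. The lists of exceptions originally stated for this case are incorrect; we give a counterexample and prove the correct lists.
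\end{abstract}
\maketitle

\section{Introduction}

A finite group $G$ and a subgroup $H$ determine the fusion category $\C(G,H)$ of $G$-graded complex vector spaces with compatible left and right $H$-actions. Its simple objects have Frobenius-Schur indicator $0$, $1$ or $-1$, and one would like to know when the last value occurs. For bismash product Hopf algebras, whose module categories are of this form, the question was studied in \cite{KMM,JM,Tim}. Schauenburg \cite{Sch} took it up for several subgroups of symmetric groups. His main result \cite[Thms.~4.9--4.11]{Sch}, prompted by a conjecture of Timmer, concerns a copy $\tilde\S_{n-2}$ of $\S_{n-2}$ in $\A_n$. It describes the pairs $n\leq N$ for which $-1$ occurs in $\C(\S_N,\tilde\S_{n-2})$ and in $\C(\A_N,\tilde\S_{n-2})$.

The proof in \cite{Sch} puts double coset representatives into normal form and treats them one by one. It then passes from $N=n$ to $N=n+1$ and to $N\geq n+2$ by further case distinctions and an induction. We instead restrict an arbitrary representative, together with its stabilizer, to a set $D$ of letters that both preserve. Either the stabilizer acts faithfully on $D$, and no indicator is negative, or it is $\S_2\times\S(D)$, and the indicators follow from the sign of a permutation of four letters. This covers all $N$ at once. The faithful case also yields the theorems of \cite{Sch} on the standard subgroups $\S_\ell$ and $\A_\ell$. Apart from the general indicator formula of \cite{SchF}, we use only textbook facts.

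The main result cannot be proved exactly as printed in \cite{Sch}, because it is false in that form: $\C(\S_4,\tilde\S_2)$ already has an indicator $-1$, see Example~\ref{ex:counter}. Theorem~\ref{thm:main} gives the correct answer for every pair $4\leq n\leq N$ and both ambient groups. The list of exceptions $n\in\{4,5,6,9,10,14,18\}$ from \cite{Sch} turns out to be right for $\A_n$, while for $\S_n$ only $n=6$ is exceptional. Remark~\ref{rem:compare} compares the statements in full. Our references to \cite{Sch} are to the arXiv version; we have not compared the journal version.

Several ingredients are due to others. The reduction to the twisted indicators of Kawanaka and Matsuyama \cite{KM}, and the link with ambivalent alternating groups, come from \cite{Sch}. The closest later work we know is that of Hayashi \cite{Hay}, who treats Young subgroups by intersecting blocks with their translates, as we do; there no negative indicators arise. The signed sum $\beta$ below was evaluated by Georgieva and Ionel \cite{GI} and by Guidoni \cite{Gui}, but we will not need their formula.

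\section{Preliminaries}

We write $g\adhit x=gxg\inv$, and $\epsilon$ for the sign of a permutation. For a set $X$ of letters, $\S(X)$ and $\A(X)$ are the groups of all, respectively all even, permutations that move only letters of $X$. The irreducible representations of $\S_m$ are real, so the mean of $\theta(\sigma^2)$ over $\sigma\in\S_m$ is $1$ for every $\theta\in\Irr(\S_m)$.

The simple objects of $\C(G,H)$ correspond to pairs $(g,\chi)$, where $g$ represents a double coset of $H$ and $\chi$ is an irreducible character of $S=H\cap(g\adhit H)$. By \cite[Thm.~4.1]{SchF} their indicators are
\[
 \nu_2(g,\chi)=\frac1{|S|}\sum_{z\in gH,\ z^2\in H}\overline\chi(z^2).
\]
This depends only on $H$, $gH$ and $\chi$. In particular, an indicator value that occurs for $G$ also occurs for every larger group.

If the sum is empty, then $\nu_2(g,\chi)=0$ for all $\chi$. Otherwise \emph{we may and will assume $g^2\in H$.} Then $g$ normalizes $S$ and $g^2\in S$. For $x\in H$, the element $(gx)^2=(g\adhit x)g^2x$ lies in $H$ if and only if $x\in S$. Since $gS$ is closed under inversion, we obtain, as in \cite[Prop.~3.2]{Sch},
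\begin{equation}\label{eq:mean}
 \nu_2(g,\chi)=\frac1{|S|}\sum_{z\in gS}\chi(z^2).
\end{equation}
Means of this kind are the twisted indicators of \cite{KM}. We recall their basic property with its proof.

\begin{Lem}\label{lem:KM}
Let $S$ be any subgroup of a finite group, let $g$ normalize $S$ with $g^2\in S$, and let $\chi\in\Irr(S)$. The mean of $\chi(z^2)$ over $z\in gS$ is $\pm1$ if $\chi(g\adhit x)=\chi(x\inv)$ for all $x\in S$, and $0$ otherwise.
\end{Lem}
\begin{proof}
Let $V$ afford $\chi$. On $V\otimes V$ put $\pi(x)=x\otimes(g\adhit x)$ and $T(v\otimes w)=w\otimes g^2v$. Then $T\pi(x)=\pi(g\adhit x)T$ and $T^2=\pi(g^2)$, and $T\pi(x)$ has trace $\chi((gx)^2)$. So the mean is the trace of the involution that $T$ induces on the $\pi(S)$-invariants. By orthogonality, this space has dimension one under the stated condition, and is zero otherwise.
\end{proof}

\section{General Results}

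The exceptions in the main theorem come from the two sets
\[
 E_1=\{0,1,2,5,6,10,14\},\qquad E_{-1}=\{2,3,4,7,8,12\}.
\]
For $\delta=1$ the next lemma is Berggren's list of ambivalent alternating groups \cite{Ber}. The classical argument works for both signs.

\begin{Lem}\label{lem:invert}
Let $m\geq0$ and $\delta=\pm1$. Every $x\in\A_m$ is conjugated to $x\inv$ by some element of $\S_m$ of sign $\delta$ if and only if $m\in E_\delta$.
\end{Lem}
\begin{proof}
The case $m=0$ is clear, so let $m>0$. The permutations inverting $x$ form a coset of its centralizer. Both signs occur among them unless the cycle lengths of $x$, fixed points included, are odd and distinct. If $x$ consists of $d$ such cycles, reversing them shows that the only sign is $(-1)^{(m-d)/2}$. Such an $x$ exists if and only if $d\geq1$, $d\equiv m\pmod 2$ and $d^2\leq m$.

Thus the property holds if and only if $m<d^2$, where $d$ is the least positive integer with $d\equiv m\pmod2$ and $(-1)^{(m-d)/2}=-\delta$. For $m\equiv0,1,2,3\pmod4$ this $d$ is $2,3,4,1$ if $\delta=1$, and $4,1,2,3$ if $\delta=-1$. This gives the two lists.
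\end{proof}

For $\theta\in\Irr(\S_m)$ put
\[
 \beta(\theta)=\frac1{m!}\sum_{\sigma\in\S_m}\epsilon(\sigma)\theta(\sigma^2).
\]
Both parts of the next lemma follow from one identity, whose case $\delta=1$ is also used in \cite{Sch,Gui}. The first part is known; see \cite[Lem.~4.4]{Sch} and \cite{Tim}.

\begin{Lem}\label{lem:alt}
Let $m\geq0$ and $\delta=\pm1$.
\begin{enumerate}
\item For $\psi\in\Irr(\A_m)$, the mean of $\psi(\sigma^2)$ over any coset of $\A_m$ in $\S_m$ is $0$ or $1$.
\item There is $\theta\in\Irr(\S_m)$ with $\delta\beta(\theta)=-1$ if and only if $m\notin E_\delta$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $m\leq1$ the groups are trivial, $\beta=1$, and both claims hold. Let $m\geq2$, and let $a_\delta(\psi)$ be the mean of $\psi(\sigma^2)$ over the permutations of sign $\delta$. Every $\psi$ is a constituent of some $\theta|_{\A_m}$, and each $\theta|_{\A_m}$ is a sum of $r\in\{1,2\}$ irreducible characters conjugate under $\S_m$. Conjugate characters have the same $a_\delta$, so for any constituent $\psi$
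\[
 r\,a_\delta(\psi)=\frac1{m!}\sum_{\sigma\in\S_m}\bigl(1+\delta\epsilon(\sigma)\bigr)\theta(\sigma^2)=1+\delta\beta(\theta).
\]
Adding over both signs gives $a_1(\psi)+a_{-1}(\psi)>0$. Both terms lie in $\{0,\pm1\}$ by Lemma~\ref{lem:KM}, so neither is $-1$. This proves (1).

The identity also shows that $\delta\beta(\theta)=-1$ if and only if $a_\delta(\psi)=0$. Fix $u\in\S_m$ of sign $\delta$. By Lemma~\ref{lem:KM}, no $a_\delta(\psi)$ vanishes if and only if $\psi(u\adhit x)=\psi(x\inv)$ for all $\psi$ and all $x\in\A_m$. This says that $u\adhit x$ is always $\A_m$-conjugate to $x\inv$, which by Lemma~\ref{lem:invert} means $m\in E_\delta$.
\end{proof}

The following observation replaces the choice of good representatives.

\begin{Prop}\label{prop:faithful}
Let $H\leq\S_N$ preserve a set $\Delta$ of letters and contain $\A(\Delta)$. Let $g\in\S_N$ with $g^2\in H$, and put $D=\Delta\cap g\Delta$. Then $g$ and $S$ preserve $D$. If $S$ acts faithfully on $D$, then every $\nu_2(g,\chi)$ is $0$ or $1$; it is $1$ if moreover $S$ induces all of $\S(D)$.
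\end{Prop}
\begin{proof}
The sets $\Delta$ and $g\Delta$ are preserved by $S$ and exchanged by $g$, so both preserve $D$. The group $\A(D)\leq H$ is normalized by $g$ and hence lies in $S$. In the faithful case, restriction to $D$ therefore identifies $S$ with $\A(D)$ or $\S(D)$. It maps $gS$ bijectively onto a coset of that group in $\S(D)$, and it commutes with squaring. So \eqref{eq:mean} is either one of the means in Lemma~\ref{lem:alt}(1), or the mean of $\chi(\sigma^2)$ over $\S(D)$, which is $1$.
\end{proof}

\section{Examples}

We first recover \cite[Thms.~4.2, 4.5, 4.6]{Sch}. For the statement on $\S_\ell$ see also \cite{Tim,Hay}.

\begin{Thm}
Let $\ell\leq N$. In $\C(\S_N,\S_\ell)$, the indicators belonging to a given double coset are all $0$ or all $1$. In $\C(\S_N,\A_\ell)$, every simple object has indicator $0$ or $1$.
\end{Thm}
\begin{proof}
Apply Proposition~\ref{prop:faithful} with $\Delta=\{1,\dots,\ell\}$. Here $S$ is $\S(D)$, respectively $\A(D)$.
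\end{proof}

Next is \cite[Thm.~4.7]{Sch}, which goes back to \cite{JM} for prime $n$.

\begin{Thm}
Let $C_n\leq\S_n$ be generated by an $n$-cycle, where $4\nmid n$. Then every simple object of $\C(\S_n,C_n)$ has indicator $0$ or $1$.
\end{Thm}
\begin{proof}
The squares in \eqref{eq:mean} lie in $C_n\cap\A_n$, which has odd order, and $\chi$ is linear. A mean of roots of unity of odd order cannot be $-1$.
\end{proof}

We turn to the main case. From now on $4\leq n\leq N$, and
\begin{gather*}
 P=\{1,2\},\qquad\Delta=\{3,\dots,n\},\qquad R=\{n+1,\dots,N\},\\
 H=\tilde\S_{n-2}=\A_N\cap\bigl(\S(P)\times\S(\Delta)\bigr).
\end{gather*}

\begin{Expl}\label{ex:counter}
Let $n=4$ and $g=(1\,3\,2\,4)$. Then $g^2=(1\,2)(3\,4)$ generates $H$, so $S=H$, and both elements of $gS$ have square $g^2$. The nontrivial character of $S$ has $\nu_2(g,\chi)=\chi(g^2)=-1$. This contradicts the case $n=4$ of each of \cite[Thms.~4.9--4.11]{Sch}.
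\end{Expl}

The general computation rests on the same four letters.

\begin{Prop}\label{prop:criterion}
Let $g\in\S_N$ with $g^2\in H$. Put $Q=gP$, $D=\Delta\cap g\Delta$ and $m=|D|$, and let $\delta$ be the sign of $g$ on the invariant set $P\cup Q\cup D$. Then $\nu_2(g,\chi)=-1$ for some $\chi\in\Irr(S)$ if and only if $Q\subset\Delta$ and $m\notin E_\delta$.
\end{Prop}
\begin{proof}
The element $g$ exchanges $P$ and $Q$ and preserves $D$. The group $S$ preserves each of $P$, $Q$, $D$, and it moves only letters in
\[
 (P\cup\Delta)\cap(Q\cup g\Delta)\subset P\cup Q\cup D.
\]

Suppose $Q\not\subset\Delta$, and let $x\in S$ fix $D$ pointwise. If $Q\neq P$, then $x$ fixes a letter of $Q$ (one in $R$, or the only one in $P\cap Q$), and hence both. So in any case $x$ is an even element of $\S(P)$, that is, $x=1$. By Proposition~\ref{prop:faithful} no indicator is negative.

Suppose $Q\subset\Delta$. Then $P$, $Q$, $D$ are pairwise disjoint, and
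\[
 S=\A_N\cap\bigl(\S(P)\times\S(Q)\times\S(D)\bigr),
\]
since the right-hand side lies in $H$ and is normalized by $g$. Thus $x\mapsto(x|_P,x|_D)$ identifies $S$ with $\S(P)\times\S(D)$. The irreducible characters are $1\times\theta$ and $\epsilon\times\theta$ with $\theta\in\Irr(\S(D))$.

As $z$ runs through $gS$, its restriction $\sigma=z|_D$ runs twice through $\S(D)$. Each $z$ has sign $\delta$ on $P\cup Q\cup D$ and exchanges $P$ and $Q$. On $P\cup Q$ it is therefore either a double transposition, and then $z^2|_P=1$, or a four-cycle, and then $z^2|_P=(1\,2)$. In both cases
\[
 \epsilon(z^2|_P)=\epsilon(z|_{P\cup Q})=\delta\,\epsilon(\sigma).
\]
Now \eqref{eq:mean} reads
\begin{equation}\label{eq:values}
 \nu_2(g,1\times\theta)=1,\qquad\nu_2(g,\epsilon\times\theta)=\delta\beta(\theta),
\end{equation}
and Lemma~\ref{lem:alt}(2) finishes the proof.
\end{proof}

Here is the corrected form of \cite[Thms.~4.9--4.11]{Sch}.

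\begin{Thm}\label{thm:main}
Let $4\leq n\leq N$.
\begin{enumerate}
\item $\C(\A_N,\tilde\S_{n-2})$ has a simple object with indicator $-1$, except when $N=n\in\{4,5,6,9,10,14,18\}$, or $N=n+1$ and $n\in\{4,9\}$.
\item $\C(\S_N,\tilde\S_{n-2})$ has a simple object with indicator $-1$, except when $N=n=6$.
\end{enumerate}
In the excepted cases every simple object has indicator $0$ or $1$.
\end{Thm}
\begin{proof}
By Proposition~\ref{prop:criterion} we need only find the pairs $(m,\delta)$ that arise from elements $g$ with $g^2\in H$ and $gP\subset\Delta$. For such $g$, the complement of $P\cup Q\cup D$ is $R\cup gR$, and $g^2$ fixes $R$ pointwise.

If $N=n$, the pair is $(n-4,\epsilon(g))$. Both signs occur, for $(1\,3)(2\,4)$ and $(1\,3\,2\,4)$. So $\A_n$ is exceptional if and only if $n-4\in E_1$, and $\S_n$ if and only if $n-4\in E_1\cap E_{-1}=\{2\}$.

If $N=n+1$, an even $g$ either fixes $n+1$ and gives $(n-4,1)$, or exchanges it with another letter and gives $(n-5,-1)$. The latter is impossible for $n=4$, and occurs for $(1\,3\,2\,4)(n,n+1)$ when $n\geq5$. So $\A_{n+1}$ is exceptional if and only if $n-4\in E_1$ and either $n=4$ or $n-5\in E_{-1}$. This leaves $n=4$ and $n=9$.

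If $N\geq n+2$, only these two values of $n$ remain to be considered in (1). The even element $(1\,3\,2\,4)(n+1,n+2)$ gives $(n-4,-1)$, and $0,5\notin E_{-1}$.

Finally, (2) for $N>n$ follows from the case $N=n$ if $n\neq6$, and from (1) if $n=6$.
\end{proof}

\begin{Rem}\label{rem:compare}
It is asserted in \cite[Thms.~4.9--4.11]{Sch} that $\C(\S_N,\tilde\S_{n-2})$ has no negative indicator in the following cases:
\begin{itemize}
\item $N=n\in\{4,5,6,9,10,14,18\}$;
\item $N=n+1$ and $n\in\{4,5,6,10\}$;
\item $N\geq n+2$ and $n\in\{4,5,6\}$.
\end{itemize}
By Theorem~\ref{thm:main} this holds only for $N=n=6$. It is also asserted there that $\C(\A_N,\tilde\S_{n-2})$ has a negative indicator in all other cases. This is correct, with the single exception $(n,N)=(9,10)$.

The differences stem from two steps in the proof of \cite[Thm.~4.9]{Sch}, on which the other two theorems depend. First, $g$ is taken to be even when $g^2$ exchanges $1$ and $2$, which loses $(1\,3\,2\,4)$ for $n=4,5$. Second, the sums for $(1\,3)(2\,4)$ and $(1\,3)(2\,4)(5\,6)$ are identified. But the substitution relating them multiplies $\sigma$ by a transposition and so changes $\epsilon(\sigma)$. This is the factor $\delta$ in \eqref{eq:values}. For instance, the irreducible character $\theta$ of degree six of $\S_5$ has $\beta(\theta)=1$. For $n=9$ it gives the indicator $1$ with the first element and $-1$ with the second.
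\end{Rem}

\end{document}
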